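\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\gen}{\mathbf{gen}}
\newcommand{\Ram}{\mathrm{Ram}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Splitting fields and the genus]{Splitting fields of small degree and the genus of a division algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chernousov, Rapinchuk and Rapinchuk bounded the genus of a central
division algebra in terms of the unramified Brauer group of its
center. We give a short proof of their theorem. Over a complete
field, we read off the kernel of the residue of a Brauer class from a
closure property of its splitting fields of small degree. Hensel's
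lemma, applied to one simple root, shows that these fields are the
same for all algebras in a genus. The Stability Theorem for algebras
of exponent two is obtained as an application.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $D$ be a central division algebra of finite degree $N$ over a
field $K$. Its \emph{genus} $\gen(D) \subset \Br(K)$ consists of the
classes of those central division $K$-algebras of degree $N$ whose
maximal subfields are, up to $K$-isomorphism, the same as those of
$D$. The purpose of this note is to simplify the proof of the
estimate for $\vert \gen(D) \vert$ found by Chernousov, Rapinchuk and
Rapinchuk \cite[Theorem 2.2]{CRR1}.

The estimate involves an integer $n > 1$ and a set $V$ of discrete
valuations of $K$, subject to two conditions:

\vskip2mm

\noindent (A) {\it every $a \in K^{\times}$ is a unit at all but
finitely many $v \in V$;}

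\vskip1mm

\noindent (C) {\it $n$ is invertible in the residue field of every
$v \in V$.}

\vskip2mm

\noindent (The labels are those of \cite{CRR1}. The further condition
(B) imposed there will not be needed.) Each $v \in V$ gives a residue
map $\rho_v$ from the $n$-torsion subgroup ${}_n\Br(K)$ to the
character group of the absolute Galois group of the residue field. We
write ${}_n\Br(K)_V$ for the common kernel of these maps. For
$[D] \in {}_n\Br(K)$, we write $\Ram_V(D)$ for the set of $v \in V$
with $\rho_v([D]) \neq 0$; this set is finite. Let $\varphi$ be
Euler's function.

\vskip2mm

\noindent {\bf Theorem \ref{T:Main}.} {\it Suppose that
${}_n\Br(K)_V$ is finite. Let $D$ be a central division $K$-algebra
with $[D] \in {}_n\Br(K)$, and put $r = \vert \Ram_V(D) \vert$. Then
$$
\vert \gen(D) \cap {}_n\Br(K) \vert \leqslant
\vert {}_n\Br(K)_V \vert \cdot \varphi(n)^r.
$$
If $D$ has degree $n$, the same bound holds for $\vert \gen(D) \vert$.}

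\vskip2mm

The substance of the theorem is that the residues of two algebras in
one genus have the same kernel. This was shown by Garibaldi and
Saltman \cite[\S 3]{GS} for symbol algebras of prime degree, and by
Rapinchuk and Rapinchuk \cite[\S 2]{RR} in prime degree or under a
hypothesis on the residue field. Krashen and McKinnie \cite{KM} have
a parallel result over $k(x)$ for classes of prime exponent with the
same finite splitting fields.

The general proof in \cite{CRR1} has four stages. One shows that the
completed algebras have the same maximal \'etale subalgebras, and then
cancels the matrix factors to compare the underlying division algebras
\cite[Lemmas 2.1 and 2.3]{RR}. Next, the structure theory of
inertially split algebras identifies the kernel of the residue in
terms of the center of the residue algebra. Finally, these centers are
compared by means of centralizers and the Skolem--Noether theorem
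\cite[Lemma 2.3]{CRR1}. The later accounts \cite{CRR2} and \cite{Sri}
rely on the same lemmas. The argument of \cite{CRR3} proves the
finiteness of the genus over finitely generated fields by other means,
but gives no estimate.

We replace these stages by two statements, each about a single
algebra. Let $F$ be the completion of $K$ at $v$, and let $\cS$ be the
set of extensions of $F$ that split $D$ and have degree dividing $N$.
For $P \in \cS$, let $P_0$ be the maximal unramified subextension of
$P/F$.

\vskip2mm

\noindent $\bullet$ An extension of degree dividing $N$ belongs to
$\cS$ exactly when it contains a maximal subfield of $D$
(Lemma \ref{L:Root}).

\vskip1mm

\noindent $\bullet$ The extension cut out by the residue of $D$ is
the smallest unramified extension $L/F$ such that $\cS$ is closed
under $P \mapsto P_0L$ (Proposition \ref{P:Closure}).

\vskip2mm

\noindent So the maximal subfields determine $\cS$, and $\cS$
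determines the kernel of the residue. Both statements are proved in
\S\ref{S:Ram} from the basic properties of the residue map and the
existence of the valuation on a division algebra over $F$.

Two ideas are borrowed. The approximation of a characteristic
polynomial comes from \cite[Lemma 3.1]{GS}, although we need to follow
only one of its roots. The idea of killing one residue by an
unramified extension and then detecting the other by a ramified
maximal subfield comes from \cite[Lemma 2.3]{CRR1}; see also
\cite[Lemma 3.2]{GS}.

In \S\ref{S:Stab} we deduce the Stability Theorem of \cite{CRR1}.

\section{Splitting fields and ramification}\label{S:Ram}

For a field $F$ complete with respect to a discrete valuation, we
denote the valuation ring by $\cO_F$ and the residue field by
$\overline{F}$. All Brauer classes over $F$ considered below have
order prime to $\mathrm{char}\: \overline{F}$. The residue
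$\rho_F(\alpha)$ of such a class is a continuous character, with
values in $\Q/\Z$, of the absolute Galois group of $\overline{F}$.
The class is \emph{unramified} if $\rho_F(\alpha) = 0$. The map
$\rho_v$ is restriction to the completion $K_v$ followed by
$\rho_{K_v}$. We will use three standard facts.

\vskip2mm

\noindent (R1) If $P/F$ is finite with ramification index $e$, then
$\rho_P(\alpha_P)$ is $e$ times the restriction of $\rho_F(\alpha)$
to the absolute Galois group of $\overline{P}$
\cite[Theorem 10.4]{Salt}.

\vskip1mm

\noindent (R2) A class $\alpha$ is unramified if and only if it comes
from an Azumaya $\cO_F$-algebra. Reducing that algebra defines an
injective homomorphism $\alpha \mapsto \overline{\alpha}$ from the
unramified classes to $\Br(\overline{F})$
(\cite[Theorem 10.3]{Salt}, \cite[\S 3]{W}). Consequently, a finite
extension $P/F$ splits an unramified class $\alpha$ if and only if
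$\overline{P}$ splits $\overline{\alpha}$.

\vskip1mm

\noindent (R3) The valuation extends to every finite-dimensional
central division $F$-algebra $\Delta$. The valuation ring
$\cO_{\Delta}$ is a free $\cO_F$-module of rank $\dim_F \Delta$, and
the reduced characteristic polynomials of its elements lie in
$\cO_F[t]$ \cite[\S\S 12--13]{Reiner}.

\vskip2mm

We also recall that, over any field, a finite extension splits a
Brauer class if and only if it embeds in a representative of the class
whose degree equals that of the extension. In particular, the index
divides the degree of every finite splitting field. The index and the
exponent have the same prime factors \cite[\S\S 13.3, 13.4, 14.4]{Pierce}.

Let $K$, $n$ and $V$ satisfy (A) and (C). The following is
\cite[Proposition 2.1]{CRR1}; carrying out its proof one valuation at
a time makes condition (B) unnecessary.

\begin{prop}\label{P:Finite}
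If $[D] \in {}_n\Br(K)$, then $\Ram_V(D)$ is finite.
\end{prop}
\begin{proof}
Choose a $K$-basis of $D$ containing $1$. Let $\delta \neq 0$ be the
determinant of the isomorphism
$D \otimes_K D^{\mathrm{op}} \to \mathrm{End}_K\, D$ in the induced
bases. By (A), at almost every $v \in V$ the structure constants of
$D$ are integral and $\delta$ is a unit. The basis then spans an
Azumaya algebra over $\cO_{K_v}$, and (R2) applies.
\end{proof}

\begin{thm}\label{T:Main}
Suppose that ${}_n\Br(K)_V$ is finite. Let $D$ be a central division
$K$-algebra with $[D] \in {}_n\Br(K)$, and put
$r = \vert \Ram_V(D) \vert$. Then
$$
\vert \gen(D) \cap {}_n\Br(K) \vert \leqslant
\vert {}_n\Br(K)_V \vert \cdot \varphi(n)^r.
$$
If $D$ has degree $n$, the same bound holds for $\vert \gen(D) \vert$.
\end{thm}

Let $F$ be complete, and let $N$ be prime to
$\mathrm{char}\: \overline{F}$. For a class $\alpha \in \Br(F)$ of
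index dividing $N$, we set
$$
\cS_N(\alpha) = \{ \, P/F \ \vert \ [P : F] \text{ divides } N
\text{ and } \alpha_P = 0 \, \},
$$
where the fields $P$ are taken in a fixed algebraic closure of $F$.
This set is nonempty, because it contains copies of the maximal
subfields of the division algebra representing $\alpha$.

\begin{lemma}\label{L:Root}
Let $F = K_v$, and let $D$ be a central division $K$-algebra of degree
$N$ prime to $\mathrm{char}\: \overline{F}$. An extension $P/F$ of
degree dividing $N$ splits $D$ if and only if some maximal subfield of
$D$ admits a $K$-embedding into $P$.
\end{lemma}
\begin{proof}
The ``if'' part is clear. Suppose that $P$ splits $D$, and put
$s = [P : F]$. Then $P$ embeds in a central simple $F$-algebra $B$ of
degree $s$ with $D \otimes_K F \simeq M_{N/s}(B)$. Since $s$ is prime
to the characteristic, $P/F$ is separable. Write $P = F(a)$ with
$0 \neq a \in \cO_P$, and let $f$ be the minimal polynomial of $a$
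over $F$. The element $y = \mathrm{diag}(a, 0, \ldots, 0)$ of
$M_{N/s}(B)$ has reduced characteristic polynomial $f(t)\, t^{N-s}$,
of which $a$ is a simple root.

Now $D$ is dense in $D \otimes_K F$. If $x \in D$ is close enough to
$y$, its reduced characteristic polynomial $g \in K[t]$ has integral
coefficients and satisfies $\vert g(a) \vert < \vert g'(a) \vert^2$.
By Hensel's lemma, $g$ has a simple root $b \in P$. As $D$ is a
division algebra, $g$ is a power of an irreducible polynomial over
$K$; having a simple root, it is itself irreducible. Hence $K(x)$ is a
maximal subfield of $D$, and $K(x) \simeq K(b) \subset P$.
\end{proof}

The next lemma is classical (cf. \cite[\S 3]{W}). We include its
proof so that no structure theory has to be quoted.

\begin{lemma}\label{L:Unram}
Let $\Delta$ be a central division algebra over a complete field $L$,
of degree $d$ prime to $\mathrm{char}\: \overline{L}$. If all maximal
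subfields of $\Delta$ are unramified over $L$, then $[\Delta]$ is
unramified.
\end{lemma}
\begin{proof}
Every element lies in a maximal subfield, so $\Delta$ and $L$ have the
same value group. If $\pi$ is a uniformizer of $L$, it follows from
(R3) that $\overline{\Delta} = \cO_{\Delta}/\pi\cO_{\Delta}$ is a
division algebra of dimension $d^2$ over $\overline{L}$, and that its
elements have degree $\leqslant d$ over $\overline{L}$. Write
$d^2 = zs^2$, where $z$ is the dimension of the center of
$\overline{\Delta}$. A maximal subfield of $\overline{\Delta}$ has
degree $zs$ over $\overline{L}$. This divides $d^2$, so the subfield
is separable and has a primitive element. Thus $zs \leqslant d$, which
forces $z = 1$. So $\cO_{\Delta}$ has central simple reduction, i.e.
it is an Azumaya algebra, and (R2) applies.
\end{proof}

Let $F_{\alpha}/F$ be the cyclic unramified extension whose residue
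field is the fixed field of $\Ker \rho_F(\alpha)$. By (R1), for every
finite unramified extension $M/F$,
\begin{equation}\label{E:Order}
\rho_M(\alpha_M) \ \ \text{has order} \ \ [MF_{\alpha} : M].
\end{equation}
For $P \in \cS_N(\alpha)$, let $P_0$ be the maximal unramified
subextension of $P/F$. Since $[P : F]$ is prime to
$\mathrm{char}\: \overline{F}$, the extension $P/P_0$ is totally
ramified.

\begin{prop}\label{P:Closure}
The field $F_{\alpha}$ is the smallest finite unramified extension
$L/F$ with the property
\begin{equation}\label{E:Closure}
P \in \cS_N(\alpha) \ \ \Longrightarrow \ \ P_0L \in \cS_N(\alpha).
\end{equation}
\end{prop}
\begin{proof}
First take $L = F_{\alpha}$. Let $P \in \cS_N(\alpha)$ and
$e = [P : P_0]$. By (R1),
$$
e \cdot \rho_{P_0}(\alpha_{P_0}) = \rho_P(\alpha_P) = 0.
$$
By (\ref{E:Order}), $[P_0L : P_0]$ divides $e$, so $[P_0L : F]$
divides $[P : F]$ and hence $N$. Again by (\ref{E:Order}), the class
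$\alpha_{P_0L}$ is unramified. It is split by $PL$, which has the same
residue field as $P_0L$, so it is trivial by (R2). This proves
(\ref{E:Closure}).

Now let $L$ be any finite unramified extension satisfying
(\ref{E:Closure}). Let $\Delta$ be the central division $L$-algebra
representing $\alpha_L$, and let $d$ be its degree. By
(\ref{E:Closure}), some member of $\cS_N(\alpha)$ contains $L$, so
$d \cdot [L : F]$ divides $N$. Therefore every maximal subfield $P$ of
$\Delta$, embedded over $L$ in our algebraic closure, belongs to
$\cS_N(\alpha)$. As $P_0 \supset L$, condition (\ref{E:Closure}) says
that $P_0$ splits $\Delta$. Then $[P_0 : L] \geqslant d = [P : L]$,
and so $P = P_0$ is unramified. By Lemma \ref{L:Unram}, $\alpha_L$ is
unramified, and (\ref{E:Order}) gives $L \supset F_{\alpha}$.
\end{proof}

\noindent {\it Proof of Theorem \ref{T:Main}.} Let $N$ be the degree
of $D$. Its prime factors divide $n$, so it is prime to the residue
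characteristic of every $v \in V$. Let $[D'] \in \gen(D)$. Lemma
\ref{L:Root} shows that
\begin{equation}\label{E:SameS}
\cS_N([D \otimes_K K_v]) = \cS_N([D' \otimes_K K_v]),
\end{equation}
and Proposition \ref{P:Closure} then gives
\begin{equation}\label{E:SameKer}
\Ker \rho_v([D]) = \Ker \rho_v([D']) \ \ \text{for all} \ \ v \in V.
\end{equation}
If $\rho_v([D])$ has order $m_v$, exactly $\varphi(m_v)$ characters
have the same kernel. Here $m_v$ divides $n$, and $m_v = 1$ outside
$\Ram_V(D)$. So the homomorphism $(\rho_v)_{v \in V}$ takes at most
$\varphi(n)^r$ values on $\gen(D) \cap {}_n\Br(K)$. Its kernel on
${}_n\Br(K)$ is ${}_n\Br(K)_V$, and the estimate follows. If $N = n$,
every class in $\gen(D)$ is killed by $n$, which gives the last
assertion. \hfill $\Box$

\vskip2mm

\noindent {\bf Remark 2.6.} 1. If $\alpha$ is the class of a division
$F$-algebra of degree $N$, then $\cS_N(\alpha)$ is just the set of its
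maximal subfields. So Proposition \ref{P:Closure} also covers the
local genus considered in \cite[Remark 2.6(1)]{CRR1}.

\vskip1mm

2. The first half of the proof of Proposition \ref{P:Closure} is a
statement about splitting fields that lies behind the classical
formula $\mathrm{ind}\, \alpha = [F_{\alpha} : F] \cdot
\mathrm{ind}\, \alpha_{F_{\alpha}}$ (cf. \cite[Theorem 5.15]{JW}).
We have not used that formula.

\section{The genus over the field of rational functions}\label{S:Stab}

The following is \cite[Theorem 3.5]{CRR1}. As in \cite{CRR1},
\cite{KM} and \cite{Sri}, we prove it by specializing at a rational
point. The comparison of the two specializations is now a direct
consequence of (\ref{E:SameS}).

\begin{thm}\label{T:Stab}
{\rm (Stability Theorem)} Let $k$ be a field with
$\mathrm{char}\: k \neq 2$. Each of the following properties passes
from $E = k$ to $E = k(x)$:

\vskip1mm

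\noindent {\rm (1)} $\vert \gen(D) \cap {}_2\Br(E) \vert = 1$ for all
central division $E$-algebras $D$ of exponent $2$;

\vskip1mm

\noindent {\rm (2)} $\vert \gen(D) \vert = 1$ for all central division
$E$-algebras $D$ of exponent $2$.
\end{thm}
\begin{proof}
Let $K = k(x)$, and let $V$ be the set of its discrete valuations
trivial on $k$. Let $D$ have exponent $2$ and degree $N$, and let
$[D'] \in \gen(D)$; in case (1), assume also that $2[D'] = 0$. A
character of order at most $2$ is determined by its kernel. So by
(\ref{E:SameKer}), whose proof does not use the finiteness of
${}_n\Br(K)_V$, the class $[D'] - [D]$ is unramified at all $v \in V$.
By Faddeev's theorem, such a class of order prime to
$\mathrm{char}\: k$ is constant \cite[Example 9.21]{GMS}. Thus
$[D'] - [D] = \gamma_K$ with $\gamma \in {}_N\Br(k)$. If $k$ is
finite, then $\gamma = 0$.

If $k$ is infinite, choose $v \in V \setminus \Ram_V(D)$ with residue
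field $k$, so that $K_v = k((t))$. Let $\Delta$ and $\Delta'$ be the
central division $k$-algebras representing the reductions of $[D]$ and
$[D']$ at $v$. Then $[\Delta'] - [\Delta] = \gamma$. By (R2), both
algebras are split by the residue field of any member of the set
(\ref{E:SameS}), so their degrees divide $N$. For an extension
$\ell/k$ of degree dividing $N$, (R2) and (\ref{E:SameS}) give
$$
\Delta_{\ell} \text{ splits} \ \Longleftrightarrow \
D_{\ell((t))} \text{ splits} \ \Longleftrightarrow \
D'_{\ell((t))} \text{ splits} \ \Longleftrightarrow \
\Delta'_{\ell} \text{ splits}.
$$
Hence every maximal subfield of either of $\Delta$, $\Delta'$ splits
the other, and the two algebras have the same degree and the same
maximal subfields. Either both are equal to $k$, or $\Delta$ has
exponent $2$ and $[\Delta'] \in \gen(\Delta)$, with $2[\Delta'] = 0$
in case (1). By the hypothesis on $k$, we get $[\Delta'] = [\Delta]$,
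i.e. $\gamma = 0$.
\end{proof}

\end{document}
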